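\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Exact level statistics from the geometric phase of a locally coupled probe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric phase of a qubit dephased by a spin chain has been found numerically to follow the integrable to chaos transition of the chain. Such local indicators depend on the eigenvectors, however, and can signal chaos where there is none. We show that this dependence disappears when the two states of the probe apply the same random pulse train to one spin, with a relative delay. For every finite-dimensional environment and every coupling strength, the decoherence factor then converges to the symmetry-resolved spectral form factor, and the geometric phase to a universal function of it. For a suitable distribution of train lengths the signal is an upper bound on the form factor even before convergence, so that it never displays a spurious correlation hole. Further delays give all higher form factors and the gap-ratio indicator with guaranteed accuracy. We determine the resolved sectors for four standard spin chains, bound the convergence time for Ising and Heisenberg chains, and show that in the self-dual kicked Ising chain of $L$ spins the protocol is exact after $2L$ kicks, which is optimal.
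\end{abstract}

\maketitle

\section{Introduction}

Can a probe that touches a single spin measure the level statistics of an entire many-body system? Level repulsion is the standard signature of quantum chaos~\cite{haake}, and it is a property of eigenvalues alone. A local probe, by contrast, sees energy differences weighted by matrix elements.

Mirkin, Wisniacki, Villar and Lombardo gave evidence that a local probe can nevertheless sense chaos~\cite{source}. They coupled a qubit to the end of a chain by a static dephasing interaction. In four models, they found numerically that the correction to its geometric phase follows the gap-ratio indicator $\eta$, once it is rescaled by its extreme values along a parameter sweep. The purity of a single spin behaves similarly~\cite{mirkin}. These correspondences are empirical and have exceptions. De Leon, Gonzalez and Diaz-Mejia found that single-spin decoherence gives false positives in integrable chains~\cite{deleon}. In Appendix~\ref{app:static} we show that the static geometric phase, too, approaches its fully dephased value in a long free-fermion chain. Spin autocorrelation functions can display a correlation hole~\cite{das,vallejo}, but they also carry eigenvector weights.

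Exact measurements of the spectral form factor have relied on access to the whole system. One either lets a qubit control the full Hamiltonian~\cite{poulin,vasilyev}, or randomly rotates and measures every spin~\cite{joshi,dong,bai}. Work on local probes has mostly pursued other targets. It recovers the parameters of a known model, given Gibbs states at several temperatures~\cite{chen} or fast control of all spins~\cite{liu}, or it recovers correlation functions of the contact operator~\cite{matsuura,wdong}. An inaccessible environment is also known to be identifiable in principle, up to equivalence, through tomography~\cite{owari}.

In this work we keep the geometry of Ref.~\cite{source}, a probe that couples to one spin by pure dephasing, and replace the empirical correspondence by an identity. The only new resource is a modulation of the contact in time. The environment is never measured or reversed, and no model of its Hamiltonian is needed. We prove three general results:
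\begin{enumerate}
\item The decoherence factor converges to spectral form factors of any order, with no eigenvector weights (Theorem~\ref{th:main}).
\item At second order it bounds the form factor from above for every mean pulse number, so incomplete convergence cannot create a false positive (Theorem~\ref{th:cert}).
\item At third order it determines the levels themselves, and hence $\eta$, from a bounded number of runs (Theorem~\ref{th:eta}).
\end{enumerate}
To our knowledge, no earlier protocol confined to one site has these guarantees.

Several ingredients are known. An interferometer with a delayed drive measures the characteristic function of work~\cite{dorner,mazzola}, and work statistics have been related to spectral correlations~\cite{chenu}. An autocorrelation function averaged over all operators equals the form factor~\cite{cotler}. Random local driving of a controllable system approaches the Haar measure~\cite{banchi}. What we add is their combination into a single-contact measurement, the one-sided bound, the reconstruction guarantee, and explicit convergence rates that do not assume controllability.

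Section~\ref{sec:frame} introduces the protocol and the main identity. Section~\ref{sec:spec} extracts the spectral indicators from it, and Section~\ref{sec:phase} computes the geometric phase. Section~\ref{sec:chains} treats the four chains of Ref.~\cite{source} and a kicked chain. Section~\ref{sec:concl} discusses costs and open problems.

\section{General framework}
\label{sec:frame}

Let the environment have dimension $D$ and Hamiltonian $H$, and let $V$ be the Hermitian operator to which the probe couples. For a chain of $L$ spins with Pauli operators $X_j,Y_j,Z_j$, we have $D=2^L$ and take $V=Z_1$. The total Hamiltonian is
\begin{equation}
\frac{\omega}{2}Z_0+H+2g\big[f_0(t)\proj{0}+f_1(t)\proj{1}\big]\otimes V,
\label{eq:H}
\end{equation}
where $g>0$ and the switches $f_0,f_1$ take the values $0$ and $1$.

The same evolution can be produced with the fixed interaction $gZ_aV$ of Ref.~\cite{source}, where $a$ is an auxiliary qubit. One leaves the probe uncoupled and flips $a$ conditionally on it, so that $Z_a=2f_k(t)-1$ when the probe is in $\ket{k}$. In that version no control acts on the chain, and $H$ is its bare Hamiltonian plus the static term $-gV$.

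The probe starts in $\cos(\theta/2)\ket0+\sin(\theta/2)\ket1$ and the environment in a state $\rho$. Let $U_k$ be the evolution generated by $H+2gf_k(t)V$. The populations of the probe are constant. In the frame rotating at $\omega$, its coherence is multiplied by the decoherence factor
\begin{equation}
r=\E\,\Tr\big(\rho\,U_1^\dagger U_0\big),
\end{equation}
where $\E$ averages over the random switching times used in different runs.

A \emph{pulse} turns a switch on for a time $t_{\rm on}$ and then off for a time $t_{\rm off}$. The two times are independent and exponentially distributed with rate $\nu>0$. A pulse applies the unitary $w=e^{-iHt_{\rm off}}e^{-i(H+2gV)t_{\rm on}}$, and we write
\begin{equation}
\cM(O)=\E\,w^\dagger Ow .
\end{equation}
A \emph{train} is a product of $N$ independent pulses.

Choose delays $t_1,\dots,t_k$ with $\sum_jt_j=0$, and put $a_j=\max(t_j,0)$ and $b_j=\max(-t_j,0)$. In each run we draw $k$ independent trains $W_1,\dots,W_k$. Both branches of the probe apply these same trains, but with different pauses:
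\begin{equation}
\begin{aligned}
U_0&=e^{-iHa_k}W_k\cdots e^{-iHa_1}W_1,\\
U_1&=e^{-iHb_k}W_k\cdots e^{-iHb_1}W_1 .
\end{aligned}
\label{eq:seq}
\end{equation}
The two sequences have equal duration and only run forward in time, so they are generated by Eq.~\eqref{eq:H}.

To describe symmetries, let $\cA$ be the algebra generated by $1$, $H$ and $V$. Like any matrix algebra closed under adjoints, it decomposes the Hilbert space as $\bigoplus_s\mathbb C^{d_s}\otimes\mathbb C^{m_s}$ and consists of all operators $\bigoplus_sO_s\otimes1$ (see, e.g., Ref.~\cite{moudgalya}). We call the summands \emph{sectors} and denote their projectors by $\Pi_s$. The block $H_s$ is what remains of $H$ after removing every symmetry that it shares with $V$, Abelian or not. We define
\begin{equation}
z_s(t)=\frac{\Tr e^{-iH_st}}{d_s},\qquad p_s=\Tr(\rho\,\Pi_s).
\end{equation}

We use the operator norm $\|O\|$ and the norm $\|O\|_2=[\Tr(O^\dagger O)/D]^{1/2}$. The orthogonal projection of $\cA$ onto its center is
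\begin{equation}
\cP(O)=\sum_s\frac{\Tr(\Pi_sO)}{\Tr\Pi_s}\,\Pi_s .
\end{equation}
Put $\Lambda=\max(\|H\|,\nu,g)$, and let $\kappa\ge0$ be the smallest constant such that, for all $O\in\cA$,
\begin{equation}
\|O-\cP O\|_2\le\kappa\max\Big(\frac{\|[H,O]\|_2}{\Lambda},\|[V,O]\|_2\Big).
\label{eq:kappa}
\end{equation}
This constant is always finite. Indeed, the maximum vanishes only on the center, so it is a norm on the finite-dimensional space $\ker\cP$. Since $w\in\cA$, we also have $\cM\cP=\cP\cM=\cP$. Appendix~\ref{app:gap} proves that $\cM$ contracts the rest of $\cA$.

\begin{lemma}
\label{lem:gap}
If $O\in\cA$ and $\cP O=0$, then $\|\cM O\|_2\le e^{-1/N_*}\|O\|_2$, where
\begin{equation}
N_*=2+18\,\kappa^2\Lambda^2/g^2 .
\label{eq:Nstar}
\end{equation}
\end{lemma}

\begin{theorem}
\label{th:main}
For all $H$, $V$, $g$, $\nu$ and $\rho$, and all delays with $\sum_jt_j=0$, the sequence \eqref{eq:seq} gives
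\begin{equation}
\Big|r-\sum_sp_s\prod_{j=1}^kz_s(t_j)\Big|\le k\sqrt{D\Tr\rho^2}\;e^{-N/N_*}.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
The trains are independent, so we can average them starting from the innermost one. This gives $\E\,U_1^\dagger U_0=O_1$, where $O_{k+1}=1$ and
\[
O_j=\cM^N\big(e^{iHb_j}O_{j+1}e^{-iHa_j}\big).
\]
Define $C_j$ by the same recursion with $\cP$ in place of $\cM^N$. Each $C_j$ is central, so $C_j=C_{j+1}\cP(e^{-iHt_j})$. Hence $C_j=\sum_s\Pi_s\prod_{i\ge j}z_s(t_i)$ and $\|C_j\|_2\le1$. Moreover,
\begin{align*}
O_j-C_j={}&\cM^N\big(e^{iHb_j}(O_{j+1}-C_{j+1})e^{-iHa_j}\big)\\
&+\cM^N(1-\cP)\big(C_{j+1}e^{-iHt_j}\big).
\end{align*}
An average of unitary conjugations cannot increase $\|\cdot\|_2$, so the first term has norm at most $\|O_{j+1}-C_{j+1}\|_2$. The second has norm at most $e^{-N/N_*}$ by Lemma~\ref{lem:gap}. Thus $\|O_1-C_1\|_2\le ke^{-N/N_*}$, and the Cauchy--Schwarz inequality gives Eq.~\eqref{eq:main}.
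\end{proof}

The random product states of Ref.~\cite{source} average to $\rho=1/D$, for which the square root equals one. The error is uniform in the delays, which may therefore exceed the Heisenberg time.

The mechanism is the following. A long train moves the environment to a uniformly random level of its sector, and the delay records the resulting energy difference as a phase. The matrix elements of $V$ decide how fast this happens, but they drop out of the limit.

\section{Spectral characterization of quantum chaos}
\label{sec:spec}

For $k=2$ and delays $\mp\tau$, the limit in Theorem~\ref{th:main} is the symmetry-resolved spectral form factor
\begin{equation}
K(\tau)=\sum_s\frac{p_s}{d_s^2}\,\big|\Tr e^{-iH_s\tau}\big|^2 .
\label{eq:K}
\end{equation}
Pairs of levels from different sectors do not appear, although the pulse sequence uses no knowledge of the sectors.

We denote by an overline an average over a window of delays, over disorder, or both, with $p_s$ and $d_s$ fixed. It is obtained by redrawing these parameters in each run. The terms of Eq.~\eqref{eq:K} that pair a level with itself add up to the plateau
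\begin{equation}
K_P=\sum_sp_s/d_s .
\end{equation}
Suppose the levels of a sector are independent, with a common characteristic function $\varphi$. Then $\overline{|z_s|^2}=1/d_s+(1-1/d_s)\overline{|\varphi|^2}$, so Poisson statistics imply $\overline K\ge K_P$. Random-matrix statistics instead give $\overline K<K_P$ along the ramp that precedes the Heisenberg time. This deficit is the correlation hole~\cite{leviandier,haake}.

An experimenter who does not know $H$ may not know $N_*$ either. Could an unconverged signal imitate a hole? We can exclude this by making the number of pulses random. Take a single train $W$ with
\begin{equation}
\Pr(N=j)=\frac{n^j}{(n+1)^{j+1}},\qquad j=0,1,\dots,
\label{eq:geom}
\end{equation}
so that its mean length is $n>0$, and apply
\begin{equation}
U_0=e^{-iH\tau}W,\qquad U_1=We^{-iH\tau}.
\label{eq:single}
\end{equation}

\begin{theorem}
\label{th:cert}
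Let $\rho=\sum_sp_s\Pi_s/\Tr\Pi_s$, for example $\rho=1/D$. For every $n$ and $\tau$, the decoherence factor $r_n$ of Eqs.~\eqref{eq:geom} and \eqref{eq:single} satisfies
\begin{equation}
\re r_n(\tau)\ge K(\tau),\qquad |r_n(\tau)-K(\tau)|\le\frac{2N_*}{n}.
\label{eq:cert}
\end{equation}
\end{theorem}

\begin{proof}
Write $\langle A,B\rangle=\Tr(\rho A^\dagger B)$, with seminorm $\|\cdot\|_\rho$. Both $\cM$ and $\cP$ act sector by sector, and $\rho$ is a multiple of the identity in each sector. Hence $\cP$ is still an orthogonal projection, and Lemma~\ref{lem:gap} holds for $\|\cdot\|_\rho$.

Summing the geometric series gives $\E\,\cM^N=[1+n(1-\cM)]^{-1}$. Put $U=e^{-iH\tau}$, $A=U-\cP U$ and $B=[1+n(1-\cM)]^{-1}A$. Then $\cP B=0$, and
\[
r_n=\langle U,\cP U+B\rangle=K+\langle A,B\rangle .
\]
Inserting $A=B+n(B-\cM B)$ yields
\[
\re\langle A,B\rangle\ge\big[1+n(1-e^{-1/N_*})\big]\|B\|_\rho^2\ge\frac{n\|B\|_\rho^2}{2N_*}.
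\]
This is nonnegative, which proves the first claim. Since $\|A\|_\rho\le1$, it also gives $\|B\|_\rho\le2N_*/n$, which proves the second.
\end{proof}

Thus $\re\overline{r_n}<K_P$ proves that the spectrum has a correlation hole, whatever $n$, $g$ and the eigenvectors may be. Conversely, a hole of depth $\delta$ is detected once $n>2\overline{N_*}/\delta$. If the sectors are unknown, the threshold $1/D\le K_P$ can be used for the certificate.

Reference~\cite{source} compares its signal with a finer statistic. For ordered levels $E_1<\dots<E_d$ with spacings $s_m=E_{m+1}-E_m$, it is~\cite{oganesyan,atas}
\begin{equation}
\eta=\frac{\big\langle\min(s_m/s_{m-1},\,s_{m-1}/s_m)\big\rangle_m-0.386}{0.5307-0.386}.
\end{equation}
This quantity is not a two-level correlation, but three trains suffice to measure it.

\begin{theorem}
\label{th:eta}
Let $\rho$ be any state supported in one sector, whose $d\ge3$ levels have spacings at least $\Delta>0$. Let $0<\epsilon<\Delta/4$ and $\sigma=\epsilon/\sqrt{2\ln(5d^3)}$. Run the sequence \eqref{eq:seq} with $k=3$ and $N\ge N_*\ln(30d^3\sqrt D)$, drawing $t_1$ and $t_2$ from independent centered Gaussians of standard deviation $1/\sigma$. Then $O\big(d^6\ln[\Lambda/(\sigma p_f)]\big)$ single-shot measurements of the probe determine, with probability at least $1-p_f$, every $E_m-E_1$ to within $\epsilon$ and $\eta$ to within $56\,\epsilon/\Delta$.
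\end{theorem}

The proof is in Appendix~\ref{app:eta}. The overall energy of a sector cannot be obtained by any experiment that acts through $V$, because adding $\sum_sc_s\Pi_s$ to $H$ leaves the state of the probe unchanged. In this sense the spectral information in Theorem~\ref{th:eta} is complete.

\section{Non-unitary geometric phase}
\label{sec:phase}

At the end of each sequence we undo the known precession of the probe and restart the clock. Both switches are now off, so the averaged probe precesses freely with coherence $\frac12\sin\theta\,re^{-i\omega t}$. For $0<\theta<\pi/2$, its dominant eigenvector is
\begin{equation}
\ket{\Psi_+}=e^{-i(\omega t-\arg r)}\cos\frac{\theta_+}{2}\ket0+\sin\frac{\theta_+}{2}\ket1,
\label{eq:psi}
\end{equation}
where $\tan\theta_+=|r|\tan\theta$.

For an initially pure probe, the non-unitary geometric phase is that of its dominant eigenvector~\cite{tong}. It consists of the argument of an endpoint overlap and the integral $i\int\langle\Psi_+|\dot\Psi_+\rangle dt$. The overlap is periodic in $t$. The phase gained in each period is therefore, modulo $2\pi$,
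\begin{equation}
\Phi(r)=2\pi\cos^2\frac{\theta_+}{2}=\pi+\frac{\pi}{\sqrt{1+|r|^2\tan^2\theta}} .
\label{eq:Phi}
\end{equation}
At $r=1$ this is the unitary value $\pi(1+\cos\theta)$. It decreases with $|r|$, with a slope of magnitude less than $2\tan\theta$. Together with Theorem~\ref{th:cert} and $|\overline{r_n}|\ge\re\overline{r_n}$, this gives our sensing law.

\begin{corollary}
Under the conditions of Theorem~\ref{th:cert},
\begin{equation}
0\le\Phi(\overline K)-\Phi(\overline{r_n})\le\frac{4\overline{N_*}\tan\theta}{n}.
\end{equation}
In particular, for $\tan\theta=1/K_P$, a phase per period larger than $\pi(1+1/\sqrt2)$ implies a correlation hole.
\end{corollary}

With this choice of $\theta$, the limiting phase depends only on $\overline K/K_P$. It equals $\pi(1+1/\sqrt2)$ on the plateau and approaches $2\pi$ at the bottom of a deep hole. The scale is absolute, so no parameter sweep or rescaling is required.

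Equation~\eqref{eq:Phi} depends only on $|r|$, but the complex values in Theorem~\ref{th:main} can be read from it as well. Replacing half of the runs by a bare rotation of the probe changes $r$ into $(r+e^{i\alpha})/2$, and the moduli at $\alpha=0,\pi,\pm\pi/2$ determine $r$.

\section{Sensing level statistics in spin chains}
\label{sec:chains}

Two questions remain for a given model: what the sectors are, and how large $N_*$ is. We answer them by building local operators out of $H$ and $Z_1$, one site at a time, as in local controllability arguments~\cite{burgarth}, while keeping track of constants.

Fix $O\in\cA$ for which the maximum in Eq.~\eqref{eq:kappa} is at most one, and set $c(A)=\|[A,O]\|_2$. This is a seminorm with $c(1)=0$, $c(Z_1)\le1$, $c(H)\le\Lambda$ and
\begin{equation}
c(AB)\le\|A\|\,c(B)+\|B\|\,c(A).
\end{equation}
For a Pauli string $A$, the part of $H$ that anticommutes with it is $\cD_A=(H-AHA)/2$. It belongs to $\cA$ whenever $A$ does, and
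\begin{equation}
\|\cD_A\|\le\Lambda,\qquad c(\cD_A)\le\Lambda[1+c(A)].
\label{eq:DA}
\end{equation}

\subsection{Ising chain in a tilted field}

Consider
\begin{equation}
H=\sum_{j=1}^L(h^x_jX_j+h^z_jZ_j)-\sum_{j=1}^{L-1}J_jZ_jZ_{j+1},
\label{eq:ising}
\end{equation}
with $|h^x_j|,|J_j|\ge\mu>0$ and arbitrary $h_j^z$. No coefficient exceeds $\|H\|$ in modulus, so $\ell=\Lambda/\mu\ge1$.

\begin{proposition}
\label{pr:ising}
The chain \eqref{eq:ising} has a single sector, with $d=2^L$, and $\kappa\le L(5\ell^2)^L$.
\end{proposition}

\begin{proof}
Omitting the term with $J_{j-1}$ when $j=1$, we have
\begin{align*}
h_j^xX_j&=\cD_{Z_j},\\
J_jZ_{j+1}&=h_j^z-J_{j-1}Z_{j-1}-Z_j\cD_{X_j}.
\end{align*}
By induction $\cA$ contains every $X_j$ and $Z_j$, so it is the full matrix algebra.

Let $v_j=\max[1,c(Z_1),\dots,c(Z_j)]$, so that $v_1=1$. By Eq.~\eqref{eq:DA}, the first identity gives $c(X_j)\le2\ell v_j$. The second gives $c(Z_{j+1})\le\ell(3+2\ell)v_j\le5\ell^2v_j$. Hence $c(X_j),c(Z_j)\le(5\ell^2)^L$ for all $j$.

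Finally, $\cP$ is the product of the $2L$ contractions $O\mapsto(O+AOA)/2$ with $A\in\{X_j,Z_j\}$. Each of them displaces $O$ by $c(A)/2$, and a telescoping sum gives the bound.
\end{proof}

For bounded couplings and fixed $\mu$, $g$ and $\nu$, we have $\Lambda=O(L)$ and therefore
\begin{equation}
N_*\le e^{O(L\ln L)}.
\label{eq:LlogL}
\end{equation}
This holds uniformly across the integrable to chaos transition, with no assumption about level spacings or thermalization.

The contact $Z_1$ breaks the reflection symmetry of a uniform chain. The probe thus measures the full spectrum, with both parities together. A static field on the contact spin, as in the auxiliary-qubit version, removes this symmetry from $H$.

No polynomial can replace Eq.~\eqref{eq:LlogL} over the whole family. Take uniform couplings with $h^z=0$ and $|J|>|h^x|$, and consider the edge mode~\cite{fendley} at the far end,
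\[
\Gamma=\sum_{m=0}^{L-1}(-h^x/J)^mZ_{L-m}X_{L-m+1}\cdots X_L .
\]
It is traceless, commutes with $Z_1$ and has $\|\Gamma\|_2\ge1$. Its commutator with $H$ telescopes to a single string, so that $\|[H,\Gamma]\|_2=2|h^x||h^x/J|^{L-1}$. Any random modulation of the contact therefore needs a mean time of at least $|J/h^x|^{L-1}/(4|h^x|)$ to halve the norm of $\Gamma$. As a worst-case mixing bound, Eq.~\eqref{eq:LlogL} is optimal up to the logarithm in the exponent.

\subsection{Heisenberg chain with random fields}

Let $T_j=(X_jX_{j+1}+Y_jY_{j+1})/2$ and
\begin{equation}
H=\sum_{j=1}^{L-1}J_jT_j+H_z,\qquad|J_j|\ge\mu>0,
\label{eq:heis}
\end{equation}
where $H_z$ is any real function of $Z_1,\dots,Z_L$. This includes the Heisenberg and XXZ chains in arbitrary longitudinal fields. Each $J_j$ is a matrix element of $H$, so again $\ell=\Lambda/\mu\ge1$.

\begin{proposition}
\label{pr:heis}
The sectors of the chain \eqref{eq:heis} are the $L+1$ magnetization subspaces, each with $m_s=1$, and $\kappa\le2L^2(13\ell)^L$.
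\end{proposition}

\begin{proof}
With $T_0=0$ we have
\begin{align*}
J_jT_j&=\cD_{Z_j}-J_{j-1}T_{j-1},\\
Z_{j+1}&=Z_j(1-2T_j^2).
\end{align*}
Thus all $Z_j$ and $T_j$ lie in $\cA$. Let $v_j=\max[1,c(Z_j),c(T_{j-1})]$. Then $c(T_j)\le3\ell v_j$ and $c(Z_{j+1})\le v_j+4c(T_j)$, so $v_{j+1}\le13\ell v_j$. The swap of neighboring spins is $1+T_j-T_j^2$, and its seminorm is at most $3c(T_j)$.

An operator that commutes with all $Z_j$ and all swaps is diagonal and permutation invariant, and hence a function of the magnetization. Conversely, such functions commute with $H$ and $Z_1$. This identifies the sectors. It also shows that $\cP$ is the average over conjugations by the group generated by the $Z_j$ and the swaps.

Each group element $G$ is a product of at most $L$ operators $Z_j$ and $L(L-1)/2$ swaps. Therefore $\|O-G^\dagger OG\|_2=c(G)\le2L^2(13\ell)^L$, and averaging over $G$ gives the bound.
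\end{proof}

Equation~\eqref{eq:LlogL} thus holds for every realization of bounded disorder. For $\rho=1/D$ the plateau is $K_P=(L+1)/2^L$. Any product state in the $Z$ basis lies in one sector. Starting from it, Theorem~\ref{th:eta} gives the fixed-magnetization $\eta$ that serves as the benchmark in Ref.~\cite{source}.

\subsection{XXZ chain with second-neighbor coupling}

Let $H=H_0+\lambda H_1$, where $H_0$ is the open XXZ chain and $H_1$ is the same interaction between second neighbors. For fixed length and anisotropy, the sectors are the magnetization subspaces for all but finitely many $\lambda$.

To see this, consider the linear map $O\mapsto([H,O],[Z_1,O])$ on all $D\times D$ matrices. Its kernel always contains the $L+1$ magnetization projectors. At $\lambda=0$ they span the kernel, by Proposition~\ref{pr:heis}. Some minor of order $D^2-L-1$ is therefore a nonzero polynomial in $\lambda$. Away from its roots, the kernel has dimension exactly $L+1$. At an exceptional $\lambda$ our theorems still hold, with the sectors of that Hamiltonian.

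\subsection{Long-range Ising chain}

The last model of Ref.~\cite{source} has the form
\begin{equation}
H=\sum_{i<j}\frac{J_0}{|i-j|^\gamma}X_iX_j+\sum_jB_jZ_j ,
\end{equation}
and we take $J_0$ and all $B_j$ nonzero. Suppose that the $2^{L-1}$ signed sums $\sum_{m=1}^{L-1}\pm m^{-\gamma}$ are distinct. Then
\[
\cD_{Z_1}=J_0\sum_{j\ge2}(j-1)^{-\gamma}X_1X_j
\]
separates the joint eigenspaces of the commuting operators $X_1X_j$. Each of them is thus a polynomial in $\cD_{Z_1}$ and lies in $\cA$. So does each $Z_j$, because $\cD_{X_1X_j}=B_1Z_1+B_jZ_j$. Only functions of $\prod_jZ_j$ commute with all these operators. There are therefore exactly two sectors, of dimension $2^{L-1}$. The magnetization is only approximately conserved and does not label a sector.

For the exponent $\gamma=13/10$ used in Ref.~\cite{source}, the sums are distinct whenever $L\le1024$. Indeed, positive real roots of rationals are linearly independent over $\mathbb Q$ if their pairwise ratios are irrational~\cite{besicovitch}. The number $(m/m')^{13/10}$ is rational only if $m/m'$ is the tenth power of a rational, which is impossible for distinct $m,m'<2^{10}$.

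\subsection{Self-dual kicked Ising chain}

The bounds above must allow for localized modes, and other chains can mix much faster. Consider the open chain with Floquet operator
\begin{equation}
F=G\,\mathsf H^{\otimes L},\qquad G=\prod_{j=1}^{L-1}\mathrm{CZ}_{j,j+1}\prod_{j=1}^Le^{-ih_jZ_j},
\end{equation}
where $\mathsf H$ is the Hadamard gate, CZ is the controlled-$Z$ gate and the $h_j$ are arbitrary. Up to single-spin rotations, this is the self-dual kicked Ising chain, a standard model of many-body chaos~\cite{bertini}.

We now use the train $W=\prod_{m=1}^{2L}(Z_1^{x_m}F)$, where the $x_m$ are independent fair bits, and set $U_0=F^\tau W$ and $U_1=WF^\tau$.

\begin{proposition}
For $\rho=1/D$, all fields $h_j$ and all integers $\tau\ge0$, one has $r=|\Tr F^\tau|^2/D^2$ exactly.
\end{proposition}

\begin{proof}
It suffices to show that $\E\,W^\dagger OW=0$ for every Pauli string $O\neq1$, since then $\E\,W^\dagger F^\tau W=\Tr F^\tau/D$. We use the ballistic motion of operator edges in dual-unitary circuits~\cite{review}.

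Let $j$ be the leftmost site on which the string acts nontrivially. Give the string height $j$ if its letter there is $X$ or $Y$, and height $2L+1-j$ if it is $Z$. One averaged step consists of three operations:
\begin{enumerate}
\item The random kick deletes strings of height $1$ and leaves the others unchanged.
\item Conjugation by $G$ mixes $X$ and $Y$ on the sites that carry these letters. On any other site it exchanges $1$ and $Z$ if an odd number of neighbors carry $X$ or $Y$.
\item The Hadamard gates exchange $X$ and $Z$.
\end{enumerate}

If the leftmost letter is $X$ or $Y$ and $j>1$, then $G$ creates $Z_{j-1}$, which becomes $X_{j-1}$. The height drops to $j-1$. If the leftmost letter is $Z$ and survives $G$, it becomes $X_j$, and the height drops to $j$. If $G$ erases it, then $j<L$ and the new leftmost site is $j+1$, so the height drops to $j+1$ or $2L-j$.

Every step thus lowers the height of every surviving string. Heights lie between $1$ and $2L$, so nothing survives $2L$ steps.
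\end{proof}

The completely depolarizing channel has Kraus rank $4^L$, so it is not a mixture of fewer than $4^L$ unitaries. No train with fewer than $2L$ binary kicks can therefore mix exactly.

\section{Conclusions}
\label{sec:concl}

We have shown that a dephasing probe on one spin can measure level statistics exactly. Delayed random pulses turn its decoherence factor into a symmetry-resolved form factor, and its geometric phase into a model-independent function of that quantity. The result holds for every finite environment, gives one-sided certificates before convergence, and extends to the indicator $\eta$ that Ref.~\cite{source} followed empirically.

Exactness has a price that the static protocol does not pay. Resolving a fixed fraction of the plateau takes of order $K_P^{-2}$ runs, and the large contrast of the geometric phase does not reduce this number. The probe and chain must remain isolated during each run, since uncalibrated external dephasing would lower $r$ and invalidate the certificate. The method is therefore suited to small systems. It also certifies a property of the spectrum only: we have not proved that any of the static chains obeys random-matrix statistics.

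The main open problem is to bound $N_*$ by a polynomial in $L$ for a static chaotic chain. The kicked model shows that a single contact can mix an interacting chain in linear time.

\appendix

\section{Convergence of the pulse average}
\label{app:gap}

We prove Lemma~\ref{lem:gap}. Put $H'=H+2gV$. Averaging $e^{iHt}Oe^{-iHt}$ over an exponentially distributed time gives $(1-i[H,\cdot\,]/\nu)^{-1}O$. Hence $\cM O=C$, where $B$ and $C$ are defined by
\begin{equation}
O=B-\frac i\nu[H,B],\qquad B=C-\frac i\nu[H',C].
\label{eq:res}
\end{equation}
Let $\alpha=\|[H,B]\|_2/\nu$ and $\beta=\|[H',C]\|_2/\nu=\|B-C\|_2$. Commutation with a Hermitian operator is self-adjoint for the trace inner product. The cross terms therefore vanish when we take squared norms in Eq.~\eqref{eq:res}, and
\begin{equation}
\delta^2\equiv\|O\|_2^2-\|C\|_2^2=\alpha^2+\beta^2 .
\end{equation}

A small loss of norm thus forces $C$ to nearly commute with both $H$ and $V$:
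\begin{align*}
\|[H,C]\|_2&\le\nu\alpha+2\|H\|\beta\le3\Lambda\delta,\\
2g\|[V,C]\|_2&\le\nu\beta+\|[H,C]\|_2\le4\Lambda\delta .
\end{align*}
Since $\cP C=\cP O=0$ and $\Lambda\ge g$, Eq.~\eqref{eq:kappa} gives $\|C\|_2\le b\,\delta$ with $b=3\kappa\Lambda/g$. Rearranging,
\[
\|C\|_2^2\le\Big(1-\frac1{1+b^2}\Big)\|O\|_2^2\le e^{-1/(1+b^2)}\|O\|_2^2 .
\]
This is the lemma, with $N_*=2(1+b^2)$.

\section{Reconstruction of the levels}
\label{app:eta}

We prove Theorem~\ref{th:eta}. The argument is a quantitative form of the known fact that triple correlations determine a finite point set up to translation~\cite{yellott}.

Consider the $d^3$ points $\mathbf q_{abc}=(E_b-E_a,\,E_c-E_a)$, which lie in $[-2\Lambda,2\Lambda]^2$. With $\mathbf t=(t_1,t_2)$, the limit in Theorem~\ref{th:main} is $d^{-3}\sum_{abc}e^{-i\mathbf t\cdot\mathbf q_{abc}}$. Multiplying by $e^{i\mathbf t\cdot\mathbf x}$ and averaging over the Gaussian delays gives
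\begin{equation}
S(\mathbf x)=\frac1{d^3}\sum_{abc}e^{-|\mathbf x-\mathbf q_{abc}|^2/2\sigma^2}.
\end{equation}
If $\mathbf x$ is within $\sigma$ of one of the points, then $S>0.6\,d^{-3}$. If it is at distance at least $\epsilon$ from all of them, then $S\le e^{-\epsilon^2/2\sigma^2}=0.2\,d^{-3}$.

To estimate $S$, prepare the probe at $\theta=\pi/2$ and measure $X_0$ or $Y_0$ with equal probability. Multiply the outcome by $2$ or $-2i$, respectively, and call the result $\xi$. Its mean at fixed $\mathbf t$ is $r$. By our choice of $N$, the mean of $\re(\xi e^{i\mathbf t\cdot\mathbf x})$ differs from $S(\mathbf x)$ by at most $0.1\,d^{-3}$.

Evaluate the empirical mean on a square grid of spacing $\sigma$ that covers $[-2\Lambda,2\Lambda]^2$, using the same data at every node. Since $|\xi|=2$, Hoeffding's inequality and a union bound show that the stated number of runs makes all sampling errors at most $0.1\,d^{-3}$, with probability at least $1-p_f$. Keep the nodes whose estimate exceeds $0.4\,d^{-3}$. Every kept node is then within $\epsilon$ of some $\mathbf q_{abc}$, and every $\mathbf q_{abc}$ is within $\epsilon$ of a kept node.

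Let $R=E_d-E_1$. The points with first coordinate $R$ are exactly $(R,E_c-E_1)$ for $c=1,\dots,d$. All other points have first coordinate at most $R-\Delta$. The largest first coordinate $x_*$ of a kept node satisfies $|x_*-R|\le\epsilon$. Because $\Delta>4\epsilon$, the kept nodes with first coordinate at least $x_*-2\epsilon$ are exactly those near the points $(R,E_c-E_1)$. Their second coordinates form $d$ clusters of diameter at most $2\epsilon$, separated by more than $2\epsilon$. One value from each cluster gives the corresponding $E_c-E_1$ to within $\epsilon$.

Each spacing is then known with relative error at most $2\epsilon/\Delta<1/2$, and its logarithm to within $4\epsilon/\Delta$. A gap ratio equals $\exp(-|\ln s_m-\ln s_{m-1}|)$, so its error is at most $8\epsilon/\Delta$. Dividing by $0.1447$ gives the bound on $\eta$.

\section{The static probe at an integrable point}
\label{app:static}

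The averaged decoherence factor of Ref.~\cite{source} is
\begin{equation}
r_e(t)=\frac1D\Tr\big[e^{i(H-gZ_1)t}e^{-i(H+gZ_1)t}\big].
\end{equation}
We evaluate it for the uniform chain \eqref{eq:ising} with $h^z=0$ and $h^x=J=h$, assuming $0<a=g/h\le1$. Conjugation by $\prod_jX_j$ shows that $r_e$ is real. It therefore equals the infinite-temperature autocorrelation of $X_0$ under $H+gZ_0Z_1$.

As in the usual Jordan--Wigner solution, commutation with this Hamiltonian closes on the strings $Q_0=X_0$ and
\begin{align*}
Q_{2j-1}&=Y_0X_1\cdots X_{j-1}Z_j,\\
Q_{2j}&=Y_0X_1\cdots X_{j-1}Y_j ,
\end{align*}
with $1\le j\le L$. After a choice of phases, it acts as $2h$ times a real tridiagonal matrix with zero diagonal and hoppings $a,1,\dots,1$. This matrix has simple eigenvalues $\varepsilon$ with $|\varepsilon|\le2$. In terms of its real normalized eigenvectors $\psi$,
\[
r_e(t)=\sum_\varepsilon\psi_0^2\,e^{2ih\varepsilon t}.
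\]

The zero mode has weight $\psi_0^2=1/(1+La^2)$, which is the time average of $r_e$. For $L=9$ and $a=0.2$ this is $0.735$, in agreement with the integrable plateau in Fig.~2 of Ref.~\cite{source}. That plateau is thus the weight of a single mode, and it vanishes as $L$ grows.

The other modes do not compensate. By the eigenvalue equation, $I=\psi_m^2+\psi_{m+1}^2-\varepsilon\psi_m\psi_{m+1}$ is the same for all $m\ge1$ and equals $a^2\psi_0^2+(1-a^2)\psi_1^2$. Also, $I\le2(\psi_m^2+\psi_{m+1}^2)$. Summing over $m=1,3,\dots,2L-1$ gives $\psi_0^2\le2/(La^2)$. The time average of $r_e^2$ is $\sum_\varepsilon\psi_0^4$, so it obeys the same bound.

Because $r_e$ is real, the dominant eigenvector is that of Eq.~\eqref{eq:psi} with $\arg r$ omitted and the signed angle $\tan\theta_+=r_e\tan\theta$. Its endpoint overlap is positive after each period. The long-time phase per period, $\Phi_{\rm st}$, is therefore the time average of $\pi(1+\cos\theta_+)$. Using $1-\cos\theta_+\le\frac12r_e^2\tan^2\theta$, we find
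\begin{equation}
0\le2\pi-\Phi_{\rm st}\le\frac{\pi h^2\tan^2\theta}{g^2L}.
\end{equation}
For long chains, this integrable model drives the static phase to the fully dephased value $2\pi$, which Ref.~\cite{source} associates with chaos.

\end{document}
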